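\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\inn}{\operatorname{int}}

\title{Floorplans in higher dimensions:\\ prisms, Baxter numbers, and a transcendental growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the enumeration problem for \textit{$d$-floorplans}, the $d$-dimensional analogue of weak
rectangulations studied by Bonichon, Muller, and Tanasa.
Using corner block deletion, we show that every $d$-floorplan is built by substitution from prisms over
planar rectangulations. This gives, for every $d$, the generating function in terms of that of Baxter numbers.
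Then we prove that the number of $3$-floorplans of size $n$ is asymptotic to $c\,\gamma^n n^{-4}$,
where $\gamma=10.414\ldots$ is an explicit transcendental number, and that for $d\ge4$ the factor $n^{-4}$
is replaced by $n^{-3/2}$.
Finally, we show that for every $d\ge 3$ the generating function is D-algebraic but not D-finite.
\end{abstract}

\section{Introduction}

A $d$-floorplan is a decomposition of a $d$-dimensional box into finitely many boxes by rectangular walls
that do not cross. For $d=2$ these are the rectangulations, or mosaic floorplans, of circuit
design~\cite{Hong}. Up to weak equivalence they are counted by Baxter numbers~\cite{Yao}, and they are in
bijection with Baxter permutations~\cite{ABP}.
Dissections of a three-dimensional box by rectangular walls have also been considered in circuit
design~\cite{Ohta}.

Our subject is the enumeration of floorplans for $d\ge 3$.
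The \textit{guillotine} ones, which are obtained by repeated cutting, are well understood.
Ackerman, Barequet, Pinter, and Romik~\cite{ABPR} found their generating function, which is algebraic.
Asinowski and Mansour~\cite{AM} related them to separable multidimensional permutations,
and Bonichon and Morel~\cite{BM} proposed a multidimensional version of Baxter permutations.
General $d$-floorplans were investigated by Bonichon, Muller, and Tanasa~\cite{BMT}.
They constructed a generating tree, computed initial terms, and gave a bijection between
$2^{k-1}$-floorplans and a class of pattern-avoiding $k$-dimensional permutations.
The labels of their tree are much more complicated than in the plane, and the enumeration remained open.
To our knowledge, there has been no $d\ge3$ for which the generating function, its nature,
or even the growth rate was known.

We determine all three, for every $d$. The reason this is possible is a rigidity phenomenon:
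a floorplan that cannot be obtained by substitution from smaller ones has walls in at most two directions.
Thus higher dimensions produce no new building blocks, and the counting reduces to Baxter numbers.
The asymptotic behaviour changes between dimensions $3$ and $4$.
In dimension $3$ the exponent $-4$ of Baxter numbers survives, and the growth rate is
\[
\gamma=\Big(w+\frac3w-\frac{29}{8}\Big)^{-1}=10.414\ldots,
\qquad\text{where}\quad w=\frac{36\sqrt3}{\pi}-\frac{56}{3}.
\]

The approach comes from the work of Asinowski and Polley~\cite{AP} on pattern-avoiding rectangulations.
They describe their classes in terms of segments that reach prescribed sides of the bounding rectangle.
They then grow a rectangulation by inserting corner rectangles, and follow what each insertion does to such
segments. We apply this method to the walls that reach two opposite facets of the bounding box.
In the plane, an insertion can destroy the last such wall, and this is how a windmill appears.
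For $d\ge3$ we show that whenever this threatens to happen, the inserted wall takes over.
Corner deletion itself goes back to~\cite{Hong,ABP} in the plane and to~\cite{BMT} in dimension $d$;
we include a proof of the version we need.
The substitution decomposition is modelled on that of permutations~\cite{AA};
see~\cite{BK} for its use with planar floorplans.

Section~\ref{sec:def} contains the definitions and the facts on Baxter numbers that we quote.
In Section~\ref{sec:structure} we prove the structural results (Theorems~\ref{thm:full} and~\ref{thm:prism}).
Section~\ref{sec:enum} is devoted to enumeration:
we find the generating function in Section~\ref{sec:gf} (Theorem~\ref{thm:gf}),
the asymptotics in Sections~\ref{sec:sing} and~\ref{sec:asy} (Theorem~\ref{thm:asy}),
and the nature of the generating function in Section~\ref{sec:nature} (Theorem~\ref{thm:nature}).

\section{Definitions and basics}\label{sec:def}

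\subsection{Floorplans}

We follow~\cite{BMT}, where walls are called \textit{borders}. Throughout, $d\ge2$.

\paragraph{Blocks and walls.}
A \textit{box} is a product $Q=I_1(Q)\times\dots\times I_d(Q)$ of compact intervals of positive length.
For each \textit{axis} $i\in\{1,\dots,d\}$ it has a lower and an upper \textit{facet of axis $i$},
perpendicular to that axis. We fix a bounding box $R=\prod_i[a_i,b_i]$.

\medskip
\noindent\textbf{Definition.}
A \textit{$d$-floorplan} is a decomposition $\F$ of $R$ into finitely many interior-disjoint boxes,
called \textit{blocks}, with the following properties.
\begin{itemize}
\item[(F1)] For every $i$ and every $c\in(a_i,b_i)$, the union of the facets of blocks that lie in the
hyperplane $x_i=c$ is either empty or a $(d-1)$-dimensional box.
In the latter case it is the \textit{wall} of axis $i$ at \textit{position} $c$.
\item[(F2)] Walls do not \textit{cross}: the relative interiors of distinct walls are disjoint.
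\end{itemize}
The \textit{size} of $\F$ is its number of blocks.

\medskip
We use the notation $I_j(W)$ for walls too. A wall never meets the interior of a block,
and on each of its two sides it is tiled by facets of blocks.
For $d=2$ we recover generic rectangulations, drawn with no two collinear segments.

\paragraph{Weak equivalence.}
For blocks $X$ and $Y$, write $X\to_iY$ if the upper facet of $X$ and the lower facet of $Y$ of axis $i$
lie in the same wall. By (F1), this just means $\max I_i(X)=\min I_i(Y)$.
Let $\prec_i$ be the transitive closure of $\to_i$.
An \textit{equivalence} between two floorplans is a bijection of their blocks that is an isomorphism for
each of the orders $\prec_1,\dots,\prec_d$. For $d=2$ this is the weak equivalence of rectangulations.
We denote by $f_{d,n}$ the number of equivalence classes of $d$-floorplans of size $n$, and we put
$F_d(x)=\sum_{n\ge1}f_{d,n}x^n$.

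Let $P_i(\F)$ consist of $a_i$, $b_i$, and the positions of the walls of axis $i$.

\begin{obs}\label{obs:eq}
A bijection $X\mapsto X'$ from the blocks of $\F$ to those of $\F'$ is an equivalence if and only if there are
bijections $g_i\colon P_i(\F)\to P_i(\F')$, not necessarily increasing, such that
$I_i(X)=[l,u]$ implies $I_i(X')=[g_i(l),g_i(u)]$.
The only equivalence from $\F$ to itself is the identity.
\end{obs}

\begin{proof}
Blocks have positive width, so $\to_i$ is the cover relation of $\prec_i$.
We have $\max I_i(X)=\max I_i(Y)$ exactly when $X$ and $Y$ have the same successors under $\to_i$,
and similarly for minima and predecessors. Hence the equivalences are the bijections that preserve all
equalities and non-equalities among the endpoints of the intervals $I_i(X)$. This is the first claim.

Now let $\F'=\F$. Each $g_i$ fixes $a_i$, the only element of $P_i(\F)$ that is not an upper endpoint.
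Let $v$ be the lower corner of a block $X$. We prove $X'=X$ by induction on $v_1+\dots+v_d$.
If $v_i>a_i$, consider the block $Y$ that contains the point with coordinates $v_i-\varepsilon$ and
$v_j+\varepsilon$ ($j\ne i$), for a small $\varepsilon>0$.
Then $Y\to_iX$, and the lower corner of $Y$ has a smaller sum.
So $Y'=Y$, which gives $g_i(v_i)=v_i$. Thus $X'$ has lower corner $v$, and $X'=X$.
\end{proof}

\paragraph{Full walls, cuts, and sub-boxes.}
A wall $W$ is \textit{$k$-full} if $I_k(W)=[a_k,b_k]$; its axis is then different from $k$.
A \textit{cut} is a wall that is $k$-full for every $k$ other than its axis.
A \textit{sub-box} is a box that is a union of blocks. It is \textit{proper} if it is not $R$.
A floorplan is \textit{simple} if its size is at least $3$ and all its proper sub-boxes are single blocks.
A simple floorplan has no cut.
The smallest simple rectangulations are the two windmills, one of which is shown in Figure~\ref{fig}(a).

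\paragraph{Prisms.}
Take a rectangulation in the plane of two axes $i<j$, and multiply all its rectangles by
$\prod_{k\ne i,j}[a_k,b_k]$. The resulting $d$-floorplan is a \textit{prism} over this rectangulation.

\subsection{Baxter numbers}

By~\cite{Yao,ABP}, $f_{2,n}$ is the Baxter number $B_n$. We write
\[
B(t)=F_2(t)=t+2t^2+6t^3+22t^4+92t^5+422t^6+\cdots.
\]
We need two known facts. The first is the recurrence (see~\cite{BGRR} and~\cite[A001181]{OEIS})
\begin{equation}\label{eq:rec}
(n+2)(n+3)B_n=(7n^2+7n-2)B_{n-1}+8(n-1)(n-2)B_{n-2}\qquad(n\ge2),
\end{equation}
where $B_0=0$. The second is the estimate~\cite{CGHK}
\begin{equation}\label{eq:Basy}
B_n\sim\kappa\,8^nn^{-4},\qquad \kappa=\frac{32}{\sqrt3\,\pi}.
\end{equation}

\section{The structure of floorplans}\label{sec:structure}

\subsection{Joints and sub-boxes}

We first check that walls meet in $\top$-shaped joints, as segments do in the plane.

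\begin{prop}\label{prop:joint}
Let $W$ be a wall of axis $i$ at position $c$. Let $j\neq i$, and let $c'\in(a_j,b_j)$ be an endpoint of
$I_j(W)$. Then there is a wall $V$ of axis $j$ at position $c'$, and it satisfies
\[
c\in\inn I_i(V),\qquad I_l(W)\subseteq I_l(V)\quad\text{for all } l\ne i,j.
\]
\end{prop}

In this situation we say that $W$ \textit{ends on} $V$.

\begin{proof}
By symmetry, assume $c'=\max I_j(W)$.
Take a point $p\in W$ with $p_j=c'$ and $p_l\notin P_l(\F)$ for all $l\ne i,j$.
Increase its $j$-th coordinate slightly. The new point lies in no facet of axis $i$, since it is outside $W$,
and in no other facet, by the choice of its coordinates. So it is interior to a block $X$.
As $p\notin\inn X$, we have $\min I_j(X)=c'$.
Therefore $V$ exists, $p\in V$, and $c\in\inn I_i(X)\subseteq\inn I_i(V)$.
Such points $p$ are dense in $W\cap\{x_j=c'\}$, which gives the inclusions.
\end{proof}

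\begin{prop}\label{prop:sub}
Let $Q$ be a sub-box of $\F$.
\begin{itemize}
\item[(a)] Every wall that meets $\inn Q$ is contained in $Q$.
\item[(b)] Let $Q^*$ be a sub-box that shares a block with $Q$, and suppose that neither contains the other.
Then $Q\cup Q^*$ is a sub-box, and some wall cuts it completely in two.
\item[(c)] If $Q=\prod_i[l_i,u_i]$, then an equivalence as in Observation~\ref{obs:eq} maps the blocks of $Q$
to blocks whose union is $Q'=\prod_i[g_i(l_i),g_i(u_i)]$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $W$, of axis $i$, meet $\inn Q$ without being contained in $Q$.
Then for some $j\ne i$ an endpoint $c'$ of $I_j(Q)$ lies in $\inn I_j(W)$.
The facet of $Q$ in $x_j=c'$ is a union of facets of blocks, so it lies in a wall $V$.
Choose a point whose $i$-th coordinate is the position of $W$, whose $j$-th coordinate is $c'$, and whose
other coordinates lie in $\inn I_l(W)\cap\inn I_l(Q)$. It shows that $W$ and $V$ cross, a contradiction.

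(b) Since $Q^*\not\subseteq Q$, there is an axis $i$ such that an endpoint of $I_i(Q)$ lies in
$\inn I_i(Q^*)$. The wall $W$ that contains the corresponding facet of $Q$ meets $\inn Q^*$.
By (a) it lies in $Q^*$, so $I_l(Q)\subseteq I_l(Q^*)$ for all $l\ne i$.
In the same way, there is an axis $j$ such that an endpoint of $I_j(Q^*)$ lies in $\inn I_j(Q)$,
and $I_l(Q^*)\subseteq I_l(Q)$ for all $l\ne j$.
In particular $I_j(Q)\not\subseteq I_j(Q^*)$, which forces $j=i$.
Thus $Q$ and $Q^*$ differ only along the axis $i$. Their union is a box, and $W$ cuts it in two.

(c) A generic line through $Q$ parallel to the axis $i$ meets a $\to_i$-chain of blocks leading from $l_i$ to
$u_i$. Hence $g_i(l_i)<g_i(u_i)$, and $Q'$ is a box.
We now use the classical device of counting corners with signs (compare~\cite{Wagon}).
For a box $X$, let $\sigma(X)$ be the formal sum of its $2^d$ corners, where a corner with $r$ upper
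coordinates has sign $(-1)^r$.
The indicator function of the half-open version of $X$ is the same signed sum of the indicator functions of
the orthants $v+[0,\infty)^d$, and the latter are linearly independent.
Therefore boxes $X_1,\dots,X_m$ tile $Q$ if and only if $\sum_r\sigma(X_r)=\sigma(Q)$.
Applying $(g_1,\dots,g_d)$ to all the points in this identity, we get $\sum_r\sigma(X'_r)=\sigma(Q')$.
\end{proof}

By part (a), the blocks in a sub-box $Q$ form a floorplan of $Q$, whose walls are those that meet $\inn Q$.
Merging these blocks into one gives a floorplan of $R$, whose walls are all the others.

The reverse operation is \textit{substitution}. Given a floorplan $\G$, the \textit{skeleton}, we fill each of
its blocks with a floorplan, a \textit{piece}. We first move the walls of the pieces, by increasing changes of
coordinates, so that no two walls share a hyperplane. The result is a floorplan whose walls are those of $\G$
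and those of the pieces. By Observation~\ref{obs:eq}, its equivalence class depends only on the classes of the
skeleton and of the pieces.

A set $\W$ of walls is \textit{closed} if it contains every wall on which one of its members ends.

\begin{prop}\label{prop:closed}
A closed set $\W$ divides $R$ into sub-boxes, called its \emph{cells}.
Every facet of a cell lies in the boundary of $R$ or in a wall of $\W$.
For every $k$, the set of $k$-full walls is closed.
\end{prop}

\begin{proof}
Let $\Omega=\inn R\setminus\bigcup\W$. Start with a small box around a point of $\Omega$, and push its facets
outwards, one after another, as far as its interior stays in $\Omega$. Call the result $Q$.
Let $E$ be a facet of $Q$ that lies in a hyperplane $x_i=c$ with $c\in(a_i,b_i)$.
Some wall $V\in\W$ meets the relative interior of $E$.
If the axis of $V$ is not $i$, then $c$ is an endpoint of $I_i(V)$, because $V$ avoids $\inn Q$.
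In this case we replace $V$ by the wall on which it ends there. So we may assume that $V$ has axis $i$.

Suppose that $V$ does not contain $E$. Then an endpoint of some $I_j(V)$, $j\neq i$, lies in $\inn I_j(Q)$.
There $V$ ends on a wall of $\W$, and by Proposition~\ref{prop:joint} that wall meets $\inn Q$.
This is impossible, so $E\subseteq V$.
It follows that $\inn Q$ is a connected component of $\Omega$.
The interior of each block is a connected subset of $\Omega$, so $Q$ is a union of blocks.

Finally, a $k$-full wall $W$ does not end on a wall of axis $k$.
If it ends on $V$, then $I_k(V)\supseteq I_k(W)$ by Proposition~\ref{prop:joint}, so $V$ is $k$-full.
\end{proof}

\subsection{Corner block deletion}

Let $\F$ have size at least $2$, and let $Z=\prod_j[c_j,b_j]$ be the block that contains the upper corner of $R$.

\begin{prop}\label{prop:corner}
Some lower facet $N$ of $Z$ is an entire wall. Let $i$ be its axis.
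Delete $Z$, and stretch up to $x_i=b_i$ the blocks whose upper facet lies in $N$.
The result is a floorplan $\F^-$. Its walls are the walls of $\F$ other than $N$,
where those that end on $N$ are stretched up to $x_i=b_i$ and the others are unchanged.
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!12] (1,2) rectangle (3,3);
\draw (0,0) rectangle (3,3);
\draw (0,1)--(2,1) (2,0)--(2,2) (1,1)--(1,3);
\draw[line width=1.6pt] (1,2)--(3,2);
\node at (2,2.55) {$Z$};
\node[right] at (3,2) {$N$};
\node[right] at (2,0.9) {$W$};
\node at (1.5,-0.5) {(a)};
\begin{scope}[xshift=5.5cm]
\draw (0,0) rectangle (3,3);
\draw (0,1)--(2,1) (2,0)--(2,3) (1,1)--(1,3);
\node[right] at (2,0.9) {$W^-$};
\node at (1.5,-0.5) {(b)};
\end{scope}
\end{tikzpicture}
\caption{Corner block deletion for $d=2$. (a) A windmill $\F$, which has no full wall.
(b) The floorplan $\F^-$. Its only full wall is truncated when $Z$ is inserted.}
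\label{fig}
\end{figure}

\begin{proof}
The set $J=\{i\colon c_i>a_i\}$ is non-empty.
For $i\in J$, let $W_i$ be the wall that contains the lower facet of $Z$ of axis $i$, and put
\[
O_i=\{j\ne i\colon \min I_j(W_i)<c_j\}\subseteq J.
\]
Choose $i$ with $|O_i|$ minimal, and suppose that $j\in O_i$.
Then $i\notin O_j$, since otherwise $W_i$ and $W_j$ cross.
Hence $W_j$ ends on $W_i$, and Proposition~\ref{prop:joint} gives $O_j\subseteq O_i\setminus\{j\}$.
This contradicts the choice of $i$. So $O_i=\varnothing$, and $N=W_i$ is a facet of $Z$.

The upper facets of the stretched blocks tile $N$, so these blocks fill $Z$.
No facet remains in the hyperplane of $N$, and the other walls of axis $i$ are unchanged.
Consider a hyperplane $x_j=c$ with $j\ne i$.
If $c\le c_j$, the union of the facets in it does not change; for $c=c_j$, the facet of $Z$ is still covered
by blocks on the other side.
If $c_j<c<b_j$, this union changes only if the wall $V$ in the hyperplane meets the relative interior of $N$.
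As $V$ avoids $\inn Z$, this happens exactly when $\max I_i(V)=c_i$, that is, when $V$ ends on $N$.
Then the whole set $V\cap\{x_i=c_i\}$ lies in $N$, by Proposition~\ref{prop:joint}, and so $V$ is stretched to
a box. This proves (F1) and the description of the walls.

The new relative interior points of the stretched walls lie in $\inn Z$ or in the relative interior of $N$,
and the unchanged walls avoid these sets.
If two stretched walls crossed there, they would also cross just below $N$. This proves (F2).
\end{proof}

We say that $\F$ is obtained from $\F^-$ by \textit{corner block insertion}.
An insertion truncates some walls, and Figure~\ref{fig} shows that in the plane it can leave no full wall.
One more dimension rules this out.

\begin{theorem}\label{thm:full}
Let $d\ge3$. Every $d$-floorplan of size at least $2$ has a wall that is $k$-full for some $k$.
\end{theorem}

\begin{proof}
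We use induction on the size. In size $2$ the only wall is a cut.
For larger sizes, let $Z$, $N$, $i$, and $\F^-$ be as in Proposition~\ref{prop:corner}.
By induction, $\F^-$ has a $k$-full wall for some $k$.
Among the cells defined by the $k$-full walls of $\F^-$, consider the one that contains the lower corner of $R$.
It is not $R$, so one of its upper facets lies in a $k$-full wall $W^-$, of some axis $l\neq k$.
This wall satisfies
\[
a_j\in I_j(W^-)\qquad\text{for all } j\ne l.
\]
Let $W$ be the corresponding wall of $\F$. If $W=W^-$ or $i\ne k$, then $W$ is $k$-full.

Otherwise $i=k$ and $W$ ends on $N$. Since $d\ge3$, there is an axis $j\ne k,l$.
Proposition~\ref{prop:joint} gives
\[
a_j\in I_j(W^-)=I_j(W)\subseteq I_j(N).
\]
Also $b_j\in I_j(Z)=I_j(N)$. Hence the inserted wall $N$ is $j$-full.
\end{proof}

\subsection{Simple floorplans are prisms}

\begin{theorem}\label{thm:prism}
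Every simple $d$-floorplan is a prism over a simple rectangulation, in a uniquely determined pair of axes.
Hence the classes of simple $d$-floorplans are in size-preserving bijection with the pairs that consist of two
axes $i<j$ and a simple weak rectangulation.
\end{theorem}

\begin{proof}
We use induction on $d$; the case $d=2$ is trivial.
Let $d\ge3$. By Theorem~\ref{thm:full}, a simple floorplan $\F$ has a $k$-full wall for some $k$.
The cells defined by all the $k$-full walls are proper sub-boxes, so they are the blocks of $\F$.
By Proposition~\ref{prop:closed}, there is then no wall of axis $k$.
Thus $I_k(X)=[a_k,b_k]$ for every block $X$. Forgetting this coordinate, we obtain a simple
$(d-1)$-floorplan, to which the induction hypothesis applies.

A simple rectangulation has no cut, so it has segments in both directions.
The pair $i<j$ is therefore the set of axes whose order $\prec$ is non-empty.
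Conversely, a prism over a simple rectangulation is simple, and two prisms in the same pair of axes are
equivalent exactly when their bases are.
\end{proof}

\section{Enumeration of $d$-floorplans}\label{sec:enum}

Table~\ref{tab} summarizes the results of this section.
The initial terms are obtained from Theorem~\ref{thm:gf}, and they agree with those computed in~\cite{BMT}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}
\hline
$d$ & $f_{d,1},\dots,f_{d,8}$ & Order of growth & D-finite\\ \hline
2 & 1, 2, 6, 22, 92, 422, 2074, 10754 & $8^n\,n^{-4}$ & yes\\ \hline
3 & 1, 3, 15, 93, 651, 4917, 39111, 322941 & $(10.414\ldots)^n\,n^{-4}$ & no\\ \hline
4 & 1, 4, 28, 244, 2392, 25204, 278788, 3193204 & $\rho_4^{-n}\,n^{-3/2}$ & no\\ \hline
5 & 1, 5, 45, 505, 6365, 86105, 1221565, 17932745 & $\rho_5^{-n}\,n^{-3/2}$ & no\\ \hline
\end{tabular}
\caption{Enumeration of $d$-floorplans. The first row is classical.
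The constants $\rho_d$ are given in Theorem~\ref{thm:asy}.}
\label{tab}
\end{table}

\subsection{The generating function}\label{sec:gf}

Define
\[
G_d(y)=\Big(1-\binom d2\Big)y+d(d-2)\frac{y^2}{1+y},
\qquad
\Psi_d(t)=\binom d2\,t+G_d\big(B(t)\big)=t+O(t^2).
\]

\begin{theorem}\label{thm:gf}
For every $d\ge2$, the series $F_d$ is determined by $F_d\big(\Psi_d(t)\big)=B(t)$. Explicitly,
\[
f_{d,n}=\frac1n\,[t^{n-1}]\;B'(t)\left(\frac{t}{\Psi_d(t)}\right)^{n}.
\]
\end{theorem}

\begin{proof}
Let $S(y)$ be the generating function of simple weak rectangulations. We first prove that
\begin{equation}\label{eq:dec}
F_d=x+d\,\frac{F_d^2}{1+F_d}+\binom d2\,S(F_d).
\end{equation}
To each floorplan $\F$ of size at least $2$ we assign a skeleton and pieces, as follows.

\smallskip
\textbf{Case 1: $\F$ has a cut.}
All the cuts have the same axis $i$, since cuts of different axes cross.
They divide $R$ into $r\ge2$ slabs, each of which carries a floorplan with no cut of axis $i$.
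We take the slabs as the blocks of the skeleton. Every sequence of $r\geq 2$ such pieces occurs.

\smallskip
\textbf{Case 2: $\F$ has no cut.}
Suppose that two distinct maximal proper sub-boxes share a block.
By Proposition~\ref{prop:sub}(b) their union is a larger sub-box, hence $R$, and $\F$ has a cut.
So the maximal proper sub-boxes partition $R$, and we take them as the blocks of the skeleton.
By maximality, and since there is no cut, the skeleton is simple.

Conversely, substitute arbitrary pieces into a simple floorplan $\G$. The result has no cut.
Indeed, a cut would have to lie in one block of $\G$, and then a facet of this block would be a cut of $\G$.
So the maximal proper sub-boxes of the result partition $R$, and each is a union of blocks of $\G$.
Since $\G$ is simple, they are exactly the blocks of $\G$.

\smallskip
In both cases the decomposition is defined in terms of sub-boxes:
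there is a cut at $x_i=c$ exactly when $R\cap\{x_i\le c\}$ is a proper sub-box.
By Proposition~\ref{prop:sub}(c), an equivalence of floorplans therefore induces equivalences of their
skeletons and of the corresponding pieces. The converse was noted when we defined substitution.
By Observation~\ref{obs:eq}, a skeleton has no symmetries, so distinct assignments of classes to its blocks
give distinct classes of floorplans.

Let $U$ count the floorplans with no cut of axis $i$.
By Case~1 we have $F_d=U/(1-U)$, so those with a cut of axis $i$ are counted by $F_d-U=F_d^2/(1+F_d)$.
By Theorem~\ref{thm:prism}, Case~2 contributes $\binom d2S(F_d)$. This proves~\eqref{eq:dec}.

For $d=2$, equation~\eqref{eq:dec} reads
\begin{equation}\label{eq:S}
S\big(B(t)\big)=B(t)-t-\frac{2B(t)^2}{1+B(t)},
\end{equation}
which gives $S(y)=2y^5+12y^7+24y^8+116y^9+418y^{10}+\cdots$.
For general $d$, it says that $F_d$ is the compositional inverse of
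$h(y)=y-dy^2/(1+y)-\binom d2S(y)$.
By~\eqref{eq:S} we have $h(B(t))=\Psi_d(t)$, and hence $F_d(\Psi_d(t))=B(t)$.
The formula for $f_{d,n}$ follows by Lagrange inversion.
\end{proof}

In particular, $f_{d,n}$ can be computed in time polynomial in $n$.

\subsection{The Baxter series at its singularity}\label{sec:sing}

By~\eqref{eq:Basy}, the series $B$, $B'$, and $B''$ converge at $t=1/8$.
Put $y_0=B(1/8)$, $y_1=B'(1/8)$, and $s=1-8t$.

\begin{prop}\label{prop:B}
\begin{itemize}
\item[(a)] Let $w=\frac{36\sqrt3}{\pi}-\frac{56}{3}=1.18117\ldots$. Then $y_0=w-1$ and $y_1=\frac{64}3-16w$.
\item[(b)] The function $B$ continues analytically along every path that avoids $0$, $-1$, and $1/8$.
Near $1/8$ we have $B(t)=H_1(t)+H_2(t)\,s^3\log s$, where $H_1$ and $H_2$ are holomorphic at $1/8$ and
$H_2(1/8)=\kappa/6$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Put $\beta_n=8^{-n}B_n$ for $n\ge1$, $\beta_0=\beta_{-1}=0$, and $m_j=\sum_nn^j\beta_n$ for $j=0,1,2$.
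By~\eqref{eq:rec}, the expression
\[
8(n+2)(n+3)\beta_n-(7n^2+7n-2)\beta_{n-1}-(n-1)(n-2)\beta_{n-2}
\]
equals $12$ for $n=1$ and $0$ for $n\ge2$.
Multiply it by a polynomial $r(n)$ and sum over $1\le n\le M$. We obtain
\[
\sum_{n=1}^M r^*(n)\,\beta_n+E_M=12\,r(1),
\]
where
\begin{align*}
r^*(n)&=8(n+2)(n+3)\,r(n)-(7n^2+21n+12)\,r(n+1)-n(n+1)\,r(n+2),\\
E_M&=\big((7M^2+21M+12)\,r(M+1)+M(M+1)\,r(M+2)\big)\beta_M+M(M-1)\,r(M+1)\,\beta_{M-1}.
\end{align*}
For $r=1,\,n,\,n^2$, the polynomial $r^*$ is, respectively,
\[
18n+36,\qquad 9n^2+13n-12,\qquad -21n^2-49n-12,
\]
and by~\eqref{eq:Basy} the limit of $E_M$ is $0$, $0$, and $9\kappa$. Hence
\[
18m_1+36m_0=12,\qquad 9m_2+13m_1-12m_0=12,\qquad 21m_2+49m_1+12m_0=9\kappa-12.
\]
Solving, we find $m_0=\frac{27}8\kappa-\frac{59}3=w-1$ and $m_1=\frac23-2m_0$.
Finally, $y_0=m_0$ and $y_1=8m_1$.

(b) The recurrence~\eqref{eq:rec} translates into
\[
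t^2(1+t)(1-8t)\,B''+t(6-28t-16t^2)\,B'+(6-12t)\,B=12t,
\]
which gives the analytic continuation.
This equation has the particular solution $-1+\frac1{3t}-\frac1{3t^2}$.
For the homogeneous equation, $t=1/8$ is a regular singular point with exponents $0$ and $3$.
So the stated form follows from the Frobenius method.
Since $[t^n]\,s^3\log s\sim6\cdot8^nn^{-4}$, singularity analysis~\cite[Chapter~VI]{FS} and~\eqref{eq:Basy}
give $6H_2(1/8)=\kappa$.
\end{proof}

\subsection{Asymptotics}\label{sec:asy}

We write $\alpha_d=\Psi_d'(1/8)=\binom d2+G_d'(y_0)\,y_1$. For $d=3$, Proposition~\ref{prop:B}(a) gives
\begin{equation}\label{eq:alpha}
\alpha_3=3+\Big(1-\frac3{w^2}\Big)\Big(\frac{64}3-16w\Big)=0.1995\ldots>0.
\end{equation}

\begin{theorem}\label{thm:asy}
Let $\rho_d=\max\{\Psi_d(t)\colon 0\le t\le1/8\}$.
\begin{itemize}
\item[(a)] For $d=3$ we have $\rho_3=\Psi_3(1/8)=w+\frac3w-\frac{29}8=0.09602\ldots$ and
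\[
f_{3,n}\sim\frac{3\kappa\,(8\rho_3)^3}{\alpha_3^4}\;\rho_3^{-n}\,n^{-4}.
\]
The growth rate $1/\rho_3$ is transcendental.
\item[(b)] For every $d\ge4$ there is a constant $C_d>0$ such that $f_{d,n}\sim C_d\,\rho_d^{-n}\,n^{-3/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
We pass to an equation with non-negative coefficients.
By~\eqref{eq:dec}, the series $U=F_d/(1+F_d)$ satisfies
\begin{equation}\label{eq:U}
U=x+\Lambda(U),\qquad
\Lambda(u)=(d-1)\frac{u^2}{1-u}+\binom d2\,S\Big(\frac u{1-u}\Big).
\end{equation}
The series $S$ and $B$ have non-negative coefficients, and by~\eqref{eq:dec} for $d=2$ the coefficients of
$S(B(t))$ are at most those of $B(t)$. Hence $S$ converges at $y_0$, and $\Lambda$ converges at
$u_0=y_0/(1+y_0)<1$.
The map $t\mapsto u=B(t)/(1+B(t))$ is a bijection from $[0,1/8]$ to $[0,u_0]$ with positive derivative,
and by~\eqref{eq:S} it satisfies
\begin{equation}\label{eq:Psi}
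\Psi_d(t)=u-\Lambda(u).
\end{equation}

\smallskip
\textbf{Case 1: $d\ge4$.}
The first summand of $\Lambda$ already gives
\[
\Lambda'(u_0)\ge(d-1)\big((1-u_0)^{-2}-1\big)\ge3(w^2-1)>1.
\]
So there is a unique $u^*\in(0,u_0)$ with $\Lambda'(u^*)=1$, and
$u^*-\Lambda(u^*)=\rho_d$ by~\eqref{eq:Psi} and convexity.
Thus~\eqref{eq:U} has non-negative coefficients, is non-linear, and has a solution of its characteristic system
inside its domain of convergence. Also $U=x+(d-1)x^2+\cdots$ is aperiodic.
By the smooth implicit-function theorem~\cite[Theorem~VII.3]{FS}, $\rho_d$ is the unique dominant singularity
of $U$, it is of square-root type, and $U(\rho_d)=u^*$.
Since $|U(x)|\le u^*<1$ for $|x|\le\rho_d$, the series $F_d=U/(1-U)$ has a singularity of the same kind.
This proves (b).

\smallskip
\textbf{Case 2: $d=3$.}
Write $\rho=\rho_3$ and $\alpha=\alpha_3$.
By~\eqref{eq:alpha} and~\eqref{eq:Psi} we have $\Lambda'(u_0)<1$.
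So $u-\Lambda(u)$ increases on $[0,u_0]$, and
\[
\rho=\Psi_3(1/8)=\frac38-2y_0+\frac{3y_0^2}{1+y_0}=w+\frac3w-\frac{29}8.
\]
If $\rho$ were algebraic, then $w$ would be algebraic, and so would $\pi$. Hence $\rho$ is transcendental.

The iterates of $u\mapsto x+\Lambda(u)$, started at $0$, increase coefficientwise to $U$.
For $0\le x\le\rho$ their values never exceed $u_0$.
So $U$ converges on $|x|\le\rho$, and for $x\in[0,\rho]$ its value is the unique solution of~\eqref{eq:U} in
$[0,u_0]$. Consequently, $F_3(\Psi_3(t))=B(t)$ for all $t\in[0,1/8]$.

If $|x|=\rho$ and $x\ne\rho$, then $|U(x)|<u_0$ by aperiodicity, and $|\Lambda'(U(x))|<1$.
By the implicit function theorem, $U$ is holomorphic at $x$, and so is $F_3$.

It remains to examine $x=\rho$. Below, each $\ast$ stands for a constant whose value is not needed.
By Proposition~\ref{prop:B}(b), for small $s$ outside the negative real axis,
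\begin{align*}
B&=y_0-\tfrac{y_1}8\,s+\ast s^2+\ast s^3+\tfrac\kappa6\,s^3\log s+O(s^4\log s),\\
\Psi_3&=\rho-\tfrac\alpha8\,s+\ast s^2+\ast s^3+\tfrac\kappa6\,G_3'(y_0)\,s^3\log s+O(s^4\log s).
\end{align*}
Put $\xi=1-x/\rho$ and $\lambda=8\rho/\alpha$. The equation $\Psi_3=x$ has the form $s+O(s^2)=\lambda\xi$.
For small $\xi\neq 0$ with $|\arg\xi|\le3\pi/4$, the disc $|s-\lambda\xi|\le\lambda|\xi|/2$ avoids the negative
real axis, and by Rouch\'e's theorem it contains exactly one solution.
This solution is holomorphic in $\xi$ and real for $\xi>0$.
Substituting the equation into itself, we find
\[
s=\lambda\xi+\ast\xi^2+\ast\xi^3+\frac8\alpha\cdot\frac\kappa6\,G_3'(y_0)\,\lambda^3\,\xi^3\log\xi+O(\xi^4\log\xi).
\]
Inserting this into the expansion of $B$ continues $F_3$ to the sector. Since
$1-y_1G_3'(y_0)/\alpha=3/\alpha$, we get
\[
F_3(x)=y_0+\ast\xi+\ast\xi^2+\ast\xi^3+\frac{3\lambda^3}\alpha\cdot\frac\kappa6\,\xi^3\log\xi+O(\xi^4\log\xi).
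\]
Thus $F_3$ is holomorphic in a $\Delta$-domain at $\rho$, and singularity analysis~\cite[Chapter~VI]{FS} yields
$f_{3,n}\sim(3\kappa\lambda^3/\alpha)\,\rho^{-n}n^{-4}$. This proves (a).
\end{proof}

\subsection{The nature of the generating function}\label{sec:nature}

A series is \textit{D-finite} if it satisfies a non-trivial linear differential equation with polynomial
coefficients, and \textit{D-algebraic} if it satisfies a non-trivial polynomial differential equation.

\begin{theorem}\label{thm:nature}
For every $d\ge3$, the series $F_d$ is D-algebraic but not D-finite.
In particular, unlike Baxter numbers, the numbers $f_{d,n}$ satisfy no linear recurrence with polynomial
coefficients.
\end{theorem}

\begin{proof}
D-algebraic series are closed under rational operations, composition, and compositional inversion.
So the first claim follows from Theorem~\ref{thm:gf}.

Write $\Psi=\Psi_d$. By Proposition~\ref{prop:B}(b), $B$ and $\Psi$ continue to meromorphic functions on the
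universal cover of $\mathbb C\setminus\{0,-1,1/8\}$.
Suppose that $\sum_{j=0}^rp_j(x)F_d^{(j)}(x)=0$, where the $p_j$ are polynomials and $p_r\ne0$; then $r\ge1$.
With $D=\frac1{\Psi'(t)}\frac{\mathrm d}{\mathrm dt}$, Theorem~\ref{thm:gf} gives
\[
\sum_{j=0}^rp_j(\Psi)\,D^jB=0
\]
for small $t$, and hence on the whole cover.
Let $t^*$ be a point of the cover at which $B\ne-1$ and $\Psi'$ has a zero, of order $\nu\ge1$.
Since $\Psi'=\binom d2+G_d'(B)B'$, we have $B'(t^*)\ne0$.
Therefore, for $j\ge1$, the function $D^jB$ has a pole of order exactly $j(\nu+1)-1$ at $t^*$.
This forces $p_r(\Psi(t^*))=0$.
To reach a contradiction, we show that the values $\Psi(t^*)$ form an infinite set.

Turning $m$ times around $1/8$ replaces $\log s$ by $\log s+2\pi\mathrm im$ in Proposition~\ref{prop:B}(b).
On this sheet, put $s=z/\sqrt m$ with $\operatorname{Re}z>0$. As $m\to\infty$, we have
\[
\sqrt m\,(B-y_0)\longrightarrow-\frac{y_1}8\,z+\frac{\pi\mathrm i\kappa}3\,z^3,
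\]
and consequently
\[
\sqrt m\,\big(\Psi-\Psi(1/8)\big)\longrightarrow
P(z):=-\frac{\alpha_d}8\,z+\frac{\pi\mathrm i\kappa}3\,G_d'(y_0)\,z^3,
\]
locally uniformly in $z$.
By Proposition~\ref{prop:B}(a), both $G_d'(y_0)$ and $\alpha_d$ are rational functions of $w$ with rational
coefficients. For $d\ge3$ these functions have a pole at $0$, so they are not constant.
As $w$ is transcendental, $G_d'(y_0)$ and $\alpha_d$ are non-zero real numbers.

Hence $P'$ has a zero $z_0$ with $z_0^2$ purely imaginary and $\operatorname{Re}z_0>0$, and
$P(z_0)=-\alpha_dz_0/12\ne0$.
By Hurwitz's theorem, for every large $m$ there is a zero $t_m$ of $\Psi'$ on the $m$-th sheet whose coordinate
$z$ tends to $z_0$. Then $B(t_m)\to y_0\neq-1$, and
\[
\Psi(t_m)=\Psi(1/8)+\big(P(z_0)+o(1)\big)\,m^{-1/2}.
\]
These numbers tend to $\Psi(1/8)$ without being equal to it, so infinitely many of them are distinct.
\end{proof}

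\section{Concluding remarks}

Through the bijection of~\cite{BMT}, our results for $d=2^{k-1}$ also enumerate the class of
$k$-dimensional permutations defined there. For $k\ge3$ this class falls under Theorems~\ref{thm:asy}(b)
and~\ref{thm:nature}. They do not enumerate the larger class of Baxter $k$-permutations of~\cite{BM}.

The exponent $-4$ in dimension $3$ would be hard to guess from initial terms.
The constant $\alpha_3$ is small, so this case is close to the regime of Theorem~\ref{thm:asy}(b),
and the multiplicative constant in Theorem~\ref{thm:asy}(a) is about $5039$.
For $d\ge4$ we do not know whether $\rho_d$ is transcendental.

The rectangular shape of the walls is essential in Theorem~\ref{thm:prism}.
The cube $[0,2]^3$ can be decomposed into two opposite unit cubes and three $1\times1\times2$ rods, one along
each axis. This decomposition has no proper sub-box other than its blocks, and it is not a prism;
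its walls are L-shaped. It would be interesting to count decompositions of this more general kind,
and also $d$-floorplans up to the strong equivalence, which preserves contacts between blocks.

\begin{thebibliography}{99}

\bibitem{ABP}
Eyal Ackerman, Gill Barequet, and Ron Y. Pinter.
A bijection between permutations and floorplans, and its applications.
\emph{Discrete Appl. Math.}, 154(12):1674--1684, 2006.

\bibitem{ABPR}
Eyal Ackerman, Gill Barequet, Ron Y. Pinter, and Dan Romik.
The number of guillotine partitions in $d$ dimensions.
\emph{Inform. Process. Lett.}, 98(4):162--167, 2006.

\bibitem{AA}
Michael H. Albert and Michael D. Atkinson.
Simple permutations and pattern restricted permutations.
\emph{Discrete Math.}, 300(1--3):1--15, 2005.

\bibitem{AM}
Andrei Asinowski and Toufik Mansour.
Separable $d$-permutations and guillotine partitions.
\emph{Ann. Comb.}, 14:17--43, 2010.

\bibitem{AP}
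Andrei Asinowski and Michaela A. Polley.
Patterns in rectangulations. Part I: $\top$-like patterns, inversion sequence classes $I(010,101,120,201)$ and
$I(011,201)$, and rushed Dyck paths.
\emph{Discrete Math. Theor. Comput. Sci.}, 27(1):Article 17, 2025.

\bibitem{BK}
Shankar Balachandran and Sajin Koroth.
Sub-families of Baxter permutations based on pattern avoidance.
In \emph{Computer Science -- Theory and Applications (CSR 2016)}. Springer, 2016.

\bibitem{BM}
Nicolas Bonichon and Pierre-Jean Morel.
Baxter $d$-permutations and other pattern-avoiding classes.
\emph{J. Integer Seq.}, 25:Article 22.8.3, 2022.

\bibitem{BMT}
Nicolas Bonichon, Thomas Muller, and Adrian Tanasa.
Higher dimensional floorplans and Baxter $d$-permutations.
\emph{arXiv preprint}, arXiv:2504.01116, 2025.

\bibitem{BGRR}
Mathilde Bouvel, Veronica Guerrini, Andrew Rechnitzer, and Simone Rinaldi.
Semi-Baxter and strong-Baxter: two relatives of the Baxter sequence.
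\emph{SIAM J. Discrete Math.}, 32(4):2795--2819, 2018.

\bibitem{CGHK}
Fan R. K. Chung, Ronald L. Graham, Verner E. Hoggatt, Jr., and Mark Kleiman.
The number of Baxter permutations.
\emph{J. Combin. Theory Ser. A}, 24(3):382--394, 1978.

\bibitem{FS}
Philippe Flajolet and Robert Sedgewick.
\emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{Hong}
Xianlong H\mbox{ong}, Gang Huang, Yici Cai, Jiangchun Gu, Sheqin Dong, Chung-Kuan Cheng, and Jun Gu.
Corner block list: An effective and efficient topological representation of non-slicing floorplan.
In \emph{Proc. ICCAD 2000}, pages 8--12, 2000.

\bibitem{Ohta}
H. Ohta, T. Yamada, C. Kodama, and K. Fujiyosi.
The O-sequence: Representation of 3D-floorplan dissected by rectangular walls.
In \emph{Ph.D. Research in Microelectronics and Electronics (PRIME 2006)}. IEEE, 2006.

\bibitem{OEIS}
The On-Line Encyclopedia of Integer Sequences. \texttt{https://oeis.org/}.

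\bibitem{Wagon}
Stan Wagon.
Fourteen proofs of a result about tiling a rectangle.
\emph{Amer. Math. Monthly}, 94(7):601--617, 1987.

\bibitem{Yao}
Bo Yao, Hongyu Chen, Chung-Kuan Cheng, and Ronald L. Graham.
Floorplan representations: Complexity and connections.
\emph{ACM Trans. Design Autom. Electron. Syst.}, 8(1):55--80, 2003.

\end{thebibliography}
\end{document}
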